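\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Ground states of the 2D sticky disc model:\\
a counting proof of the $N^{3/4}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A ground state of $N$ sticky discs in the plane differs from a regular hexagon by $O(N^{3/4})$ atoms, and the exponent cannot be lowered. We give a short elementary proof of this theorem of Schmidt. For the upper bound we count the lattice sites in the hexagon circumscribed about a configuration and complete a square. No rearrangement of atoms and no quantitative Wulff inequality is needed. The lower bound is attained by a regular hexagon with some rows deleted at the top and bottom, and is read off from a second moment. The only result quoted in the proofs is that ground states lie on the triangular lattice.
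\end{abstract}

\section{Introduction}

Cold matter tends to be ordered on two scales: the atoms occupy the sites of a lattice, and the cluster as a whole has a polyhedral shape. The planar sticky disc model is one of the few settings in which both effects have been derived from an interaction potential.

For this model Heitmann and Radin \cite{HR}, building on work of Harborth \cite{Har}, proved that energy minimizers are pieces of a triangular lattice; see \cite{DF18} for another proof. Au Yeung, Friesecke and Schmidt \cite{AFS} identified the macroscopic shape of the minimizers as a regular hexagon. Schmidt \cite{Sch} then showed that the largest possible deviation from this Wulff shape is of the order of $N^{3/4}$ atoms. His proof describes the boundary of a ground state through a series of exchange arguments and then transplants layers of atoms from one side to another. Davoli, Piovano and Stefanelli \cite{DPS} found the optimal constant by a detailed count of the atoms outside an inscribed hexagon. Cicalese and Leonardi \cite{CL} gave a very short derivation of the upper bound, valid also for almost minimizers, from the sharp quantitative Wulff inequality of Figalli, Maggi and Pratelli \cite{FMP}. There the difficulty is carried by the continuum theorem, whose proof uses optimal transport.

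The purpose of this note is to show that the $N^{3/4}$ law follows from one quadratic identity, equation \eqref{eq:identity} below, which can be checked by hand.

The energy of $N$ atoms at $x_1,\dots,x_N\in\R^2$ is
\[
  E(x_1,\dots,x_N)=\sum_{i\ne j}V_{\rm HR}(|x_i-x_j|),\qquad
  V_{\rm HR}(r)=\begin{cases}+\infty,& r<1,\\ -1,& r=1,\\ 0,& r>1,\end{cases}
\]
and its minimizers are called ground states. With a configuration $\cS$ of $N$ atoms we associate the probability measure
\[
  \mu_{\cS}=\frac1N\sum_{x\in\cS}\delta_{x/\sqrt N}.
\]
The limiting shape is $\mu=\frac{2}{\sqrt3}\chi_h\,dx$, where $h$ is the regular hexagon centred at $0$ with a corner at $(1/\sqrt3,0)$. As in \cite{Sch}, distances are measured in the flat norm
\[
  \|\nu\|=\sup\Big\{\int\varphi\,d\nu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.
\]
We prove the following.

\begin{itemize}
\item Every ground state $\cS_N$ fits into a regular hexagon of side length $\sqrt{N/3}+O(N^{1/4})$. Consequently $\|\mu_{\cS_N}-\mu\|\le CN^{-1/4}$ after a rigid motion (Theorem~\ref{thm:upper}).

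\item For infinitely many $N$, one ground state is within $CN^{-1/2}$ of $\mu$, while another is at distance at least $cN^{-1/4}$ from every rigid copy of $\mu$, and of the first ground state (Theorem~\ref{thm:lower}).

\item For $N=3K^2+3K+1$ the ground state is unique up to rigid motions (Proposition~\ref{prop:unique}).
\end{itemize}

The flat norm estimates and the uniqueness statement are due to Schmidt \cite{Sch}; our contribution is the proof. We do not pursue the optimal constant of \cite{DPS} or the almost minimizers of \cite{CL}.

Several ingredients are familiar. Bounding the number of bonds by the number of occupied lattice lines is standard in edge-isoperimetry, and on the square lattice a count of rows and columns underlies \cite{FK,FKS}. The circumscribed hexagon already appears in \cite{Sch}. Counting the sites of a bounding rectangle or hexagon is a common device in the study of optimal polyforms, see e.g.\ \cite{VB}, and lattice hexagons of given size and perimeter are also enumerated in \cite{Poly}. We claim no novelty for such counts. What we use is that, with a suitable choice of centre, the deficit in the count is exactly a weighted sum of the squared displacements of the six sides from those of a regular hexagon. This may be viewed as a lattice inequality of Bonnesen type. Slightly elongated shapes are also the source of the lower bounds in \cite{Sch,DPS,MS}. Here they are ground states as they stand, with no atoms to be moved.

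\section{Analysis of ground states}

Throughout, $N\ge2$, and $c,C$ denote positive absolute constants. A bond is a pair of atoms at distance $1$. A configuration $\cS$ of finite energy with $b(\cS)$ bonds has energy $-2b(\cS)$, so ground states exist and are the maximizers of $b$. They are connected through their bonds: otherwise one component could be translated until it first touches the rest, which creates a bond and destroys none. Let
\[
  \cL=\Z e_1+\Z e_2,\qquad e_1=(1,0),\quad e_2=\tfrac12(1,\sqrt3).
\]
The following is our only external input.

\begin{theorem}[Heitmann and Radin \cite{HR}]\label{thm:HR}
Every ground state is mapped into $\cL$ by a rigid motion.
\end{theorem}

Define three linear forms with sum zero by
\[
  \ell_1(x)=s,\quad \ell_2(x)=t,\quad \ell_3(x)=-s-t
  \qquad\text{for } x=se_1+te_2 .
\]
The set $H_r=\{x\in\R^2:|\ell_i(x)|\le r,\ i=1,2,3\}$ is the regular hexagon with corners $\pm re_1$, $\pm re_2$, $\pm r(e_1-e_2)$. In particular $h=H_{1/\sqrt3}$. We put
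\[
  f(k)=3k^2+3k+1\qquad(k\in[0,\infty)).
\]
This function is increasing, and $\#(H_k\cap\cL)=f(k)$ when $k$ is an integer.

The lines $\{\ell_i=j\}$, $j\in\Z$, are called lattice lines. For a set $\cS\subset\cL$ of $N$ atoms let $q(\cS)$ be the number of lattice lines that meet $\cS$. Each atom lies on three lattice lines and each bond on one. A line with $j\ge1$ atoms carries at most $j-1$ bonds, and exactly $j-1$ if the atoms are consecutive. Summing over the lines gives
\begin{equation}\label{eq:lines}
  b(\cS)\le 3N-q(\cS),
\end{equation}
with equality if $\cS$ is the intersection of $\cL$ with a convex set.

For integer $k$ the hexagon $H_k\cap\cL$ meets $6k+3$ lattice lines. The next lemma says that a connected set meeting that many lines has at most $f(k)$ atoms, and cannot extend far beyond a translate of $H_k$ if it has almost $f(k)$ atoms.

\begin{lemma}\label{lem:key}
Let $\cS\subset\cL$ be a connected set of $N$ atoms, and define $k\in\frac16\Z$ by $q(\cS)=6k+3$. Then $N\le f(k)$, and for some $z\in\R^2$
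\[
  \cS\subset z+H_r,\qquad r=k+\sqrt{2(f(k)-N)} .
\]
\end{lemma}

\begin{proof}
Let $\lambda_i=\ell_i-\min_{\cS}\ell_i$. The sum $\lambda_1+\lambda_2+\lambda_3$ is a constant integer $n\ge0$, and $(\lambda_1,\lambda_2,\lambda_3)$ identifies $\cL$ with the set of integer triples of sum $n$. Thus $\cS$ lies in the triangle
\[
  \cT=\{x\in\cL:\lambda_1(x),\lambda_2(x),\lambda_3(x)\ge0\},
  \qquad \#\cT=\tfrac12(n+1)(n+2).
\]
Write $\max_{\cS}\lambda_i=n-a_i$, so that $0\le a_i\le n$. Then $\cS$ avoids the three corners
\[
  \cT_i=\{x\in\cT:\lambda_i(x)>n-a_i\},\qquad \#\cT_i=\tfrac12a_i(a_i+1),
\]
see Figure~\ref{fig:triangle}. The corners are pairwise disjoint. Indeed, an atom with $\lambda_3=0$ shows that $n\le(n-a_1)+(n-a_2)$, whereas a site of $\cT_1\cap\cT_2$ would give $n>(n-a_1)+(n-a_2)$. The other pairs are treated in the same way. Hence
\begin{equation}\label{eq:count}
  2N\le(n+1)(n+2)-\sum_i a_i(a_i+1).
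\end{equation}
Along a bond $\lambda_i$ changes by at most $1$. Since $\cS$ is connected, $\lambda_i$ therefore takes all the values $0,\dots,n-a_i$ on $\cS$, and
\begin{equation}\label{eq:k}
  6k=3n-\sum_i a_i .
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x={(0.46cm,0cm)},y={(0.23cm,0.398cm)}]
\draw[gray] (4,0)--(7,0)--(7,3)--(2,8)--(0,8)--(0,4)--cycle;
\foreach \jj in {0,...,10}{
  \pgfmathtruncatemacro{\mm}{10-\jj}
  \foreach \ii in {0,...,\mm}{
    \pgfmathtruncatemacro{\cc}{(\ii>7)||(\jj>8)||(\ii+\jj<4)}
    \ifnum\cc=1 \draw (\ii,\jj) circle (1.8pt);
    \else \fill (\ii,\jj) circle (1.8pt);\fi}}
\node at (10.7,1) {$\cT_1$};
\node at (1.7,9.6) {$\cT_2$};
\node at (-1.7,1.3) {$\cT_3$};
\end{tikzpicture}
\caption{The triangle $\cT$ for $n=10$ and $(a_1,a_2,a_3)=(3,2,4)$. The configuration is confined to the black sites and touches all six sides.}
\label{fig:triangle}
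\end{figure}

Let $z$ be the centre of the triangle, given by $\lambda_i(z)=n/3$, and set
\[
  u=\frac n3-k,\qquad u_i=\frac{2n}3-a_i-k .
\]
As $\ell_i(x-z)=\lambda_i(x)-n/3$, we have
\begin{equation}\label{eq:sides}
  -(k+u)\le\ell_i(x-z)\le k+u_i\qquad\text{for all }x\in\cS .
\end{equation}
Now $n=3(k+u)$ and $a_i=k+2u-u_i$, and \eqref{eq:k} becomes $\sum_iu_i=-3u$. Therefore
\[
  n^2-\sum_ia_i^2
  =9(k+u)^2-3(k+2u)^2-6u(k+2u)-\sum_iu_i^2
  =6k^2-15u^2-\sum_iu_i^2 .
\]
Adding $2+3n-\sum_ia_i=2+6k$ yields the identity
\begin{equation}\label{eq:identity}
  (n+1)(n+2)-\sum_ia_i(a_i+1)=2f(k)-15u^2-u_1^2-u_2^2-u_3^2 .
\end{equation}
By \eqref{eq:count}, it follows that $15u^2+u_1^2+u_2^2+u_3^2\le2(f(k)-N)$. So $N\le f(k)$, each of $u,u_1,u_2,u_3$ is at most $\sqrt{2(f(k)-N)}$, and \eqref{eq:sides} gives the inclusion.
\end{proof}

Because the number of atoms is fixed, such an inclusion already controls the flat norm.

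\begin{lemma}\label{lem:flat}
If $\cS\subset\cL$ has $N$ atoms and $\cS\subset z+H_r$, then
\[
  \|\mu_{\cS-z}-\mu\|\le N^{-1/2}+2\Big(\frac{3(r+1)^2}{N}-1\Big).
\]
\end{lemma}

\begin{proof}
The cell $Q=\{se_1+te_2:-\frac12\le s,t<\frac12\}$ tiles the plane by lattice translations and has area $\sqrt3/2$. It lies in $H_1$, and hence in the unit disc. Put $U=N^{-1/2}(\cS-z+Q)$, so that $|U|=\sqrt3/2=|h|$. Spreading each atom uniformly over its cell shows that
\[
  \Big\|\mu_{\cS-z}-\tfrac2{\sqrt3}\chi_U\,dx\Big\|\le N^{-1/2}.
\]
Moreover $U\subset N^{-1/2}H_{r+1}=\tau h$ with $\tau^2=3(r+1)^2/N$, and $\tau\ge1$ by comparison of areas. Hence
\[
  \Big\|\tfrac2{\sqrt3}\chi_U\,dx-\mu\Big\|\le\frac{|U\triangle h|}{|h|}
  =\frac{2|U\setminus h|}{|h|}\le2(\tau^2-1). \qedhere
\]
\end{proof}

We need one comparison configuration. Let $K=K(N)\ge1$ be the integer with
\[
  f(K-1)<N\le f(K).
\]
Since $3(K-1)^2\le f(K-1)$, we have $K\le\sqrt{N/3}+1$. Fix a linear function that is injective on $\cL$, and let $\cS_N'$ consist of the $N$ sites of $H_K\cap\cL$ at which it is smallest. This set is the intersection of $\cL$ with a convex set, and it meets at most $6K+3$ lattice lines. The equality case of \eqref{eq:lines} and Lemma~\ref{lem:flat} give
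\begin{equation}\label{eq:competitor}
  b(\cS_N')\ge3N-6K-3,\qquad \|\mu_{\cS_N'}-\mu\|\le CN^{-1/2}.
\end{equation}

\begin{theorem}\label{thm:upper}
For every ground state $\cS_N\subset\cL$ there is $z\in\R^2$ such that
\[
  \cS_N\subset z+H_{K+\sqrt{12K}}
  \qquad\text{and}\qquad
  \|\mu_{\cS_N-z}-\mu\|\le CN^{-1/4}.
\]
\end{theorem}

\begin{proof}
Write $q(\cS_N)=6k+3$. By \eqref{eq:lines} and \eqref{eq:competitor},
\[
  3N-6k-3\ge b(\cS_N)\ge b(\cS_N')\ge3N-6K-3,
\]
so $k\le K$. Thus $f(k)-N<f(K)-f(K-1)=6K$, and Lemma~\ref{lem:key} gives the inclusion. For $r=K+\sqrt{12K}$ we have $3(r+1)^2\le N+CN^{3/4}$, so the estimate follows from Lemma~\ref{lem:flat}.
\end{proof}

The cells $x+Q$ of the sites $x\in\cL\cap(z+H_r)$ lie in $z+H_{r+1}$, so there are at most $3(r+1)^2$ such sites. Every ground state thus fills a regular hexagon up to $CN^{3/4}$ vacant sites. Some ground states do much better. For each $N$, the spiral configuration shown to be a ground state in \cite{HR} lies in $H_K$, and by Lemma~\ref{lem:flat} it is within $CN^{-1/2}$ of $\mu$. We do not use this fact.

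We turn to the sharpness of the exponent. The flat norm is weaker than the total variation norm, so a large symmetric difference is not enough, and we exhibit a test function. For a rigid motion $g$, possibly involving a reflection, $g\nu$ denotes the image of the measure $\nu$ under $g$.

\begin{theorem}\label{thm:lower}
Let $m\in\N$ be sufficiently large, $K=12m^2$ and $N=f(K)-K$. Then $\cS_N'$ and
\[
  \tilde\cS_N=\{x\in H_{K+m}\cap\cL:\ |\ell_2(x)|\le K-2m\}
\]
are ground states with $N$ atoms, and for every rigid motion $g$
\[
  \|\mu_{\tilde\cS_N}-g\mu\|\ge cN^{-1/4},\qquad
  \|\mu_{\cS_N'}-g\mu_{\tilde\cS_N}\|\ge cN^{-1/4}.
\]
\end{theorem}

\begin{proof}
Note that $K=K(N)$, $3K^2\le N\le4K^2$ and $m\le K/12$.

\emph{Both sets are ground states.} Let $\cS\subset\cL$ be any ground state with $N$ atoms, and write $q(\cS)=6k+3$. By Lemma~\ref{lem:key},
\[
  f(k)\ge N=3K^2+2K+1>3K^2+2K+\tfrac7{12}=f(K-\tfrac16).
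\]
As $6k$ is an integer, $k\ge K$, and so $b(\cS)\le3N-6K-3$. In view of Theorem~\ref{thm:HR}, every subset of $\cL$ with $N$ atoms and at least $3N-6K-3$ bonds is therefore a ground state. By \eqref{eq:competitor} this applies to $\cS_N'$.

The set $\tilde\cS_N$ is obtained from $H_{K+m}\cap\cL$ by deleting the top $3m$ and the bottom $3m$ rows. The set $\cD$ of deleted sites has
\[
  \#\cD=2\sum_{j=1}^{3m}(K+m+j)=6mK+15m^2+3m
\]
elements, so $\#\tilde\cS_N=f(K+m)-\#\cD=f(K)-12m^2=N$. Also, $\tilde\cS_N$ is the intersection of $\cL$ with a convex set, and it meets at most $2(2K+2m+1)+(2K-4m+1)=6K+3$ lattice lines. By the equality case of \eqref{eq:lines} it is a ground state.

\emph{A second moment.} Identify $\R^2$ with $\C$. The set $H_{K+m}\cap\cL$ is invariant under multiplication by $e^{i\pi/3}$, so the sum of $w^2$ over it vanishes. For $w\in\cD$ we have $t:=|\ell_2(w)|\ge K-2m\ge\frac56K$, and hence
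\[
  (\im w)^2=\tfrac34t^2\ge\tfrac12K^2,\qquad
  |\re w|\le K+m-\tfrac t2\le\tfrac23K .
\]
Thus $-\re(w^2)\ge K^2/18$ on $\cD$. Since $\#\cD\ge6mK$,
\[
  M:=\int\re(w^2)\,d\mu_{\tilde\cS_N}
  =-\frac1{N^2}\sum_{w\in\cD}\re(w^2)
  \ge\frac{mK^3}{3N^2}\ge\frac{m}{48K}\ge cN^{-1/4}.
\]

\emph{The test function.} Let $a$ be the centre of the hexagon $g(h)$, and let $B_R$ be the closed disc of radius $R$ about $0$. Then $\mu_{\tilde\cS_N}$ is supported in $B_1$ and $g\mu$ in $a+B_1$. If $|a|\ge3$, testing with $\min\{1,\operatorname{dist}(\cdot,B_1)\}$ gives $\|\mu_{\tilde\cS_N}-g\mu\|\ge1$. If $|a|<3$, consider
\[
  \varphi(w)=\re\big(w^2-aw\big)=\re\big((w-a)^2+a(w-a)\big).
\]
As $\tilde\cS_N=-\tilde\cS_N$, the first expression gives $\int\varphi\,d\mu_{\tilde\cS_N}=M$. As $g\mu$ is invariant under the rotation by $\pi/3$ about $a$, the second gives $\int\varphi\,d(g\mu)=0$. Both measures are supported in $B_4$, where $|\varphi|\le28$ and $|\nabla\varphi|\le11$. Composing $\varphi/28$ with the nearest point projection onto $B_4$ produces an admissible test function, whence $\|\mu_{\tilde\cS_N}-g\mu\|\ge M/28$. This proves the first estimate.

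Finally, the flat norm is invariant under rigid motions, so by \eqref{eq:competitor}
\[
  \|\mu_{\cS_N'}-g\mu_{\tilde\cS_N}\|
  \ge\|g^{-1}\mu-\mu_{\tilde\cS_N}\|-\|\mu_{\cS_N'}-\mu\|
  \ge cN^{-1/4}-CN^{-1/2}.
\]
For large $m$ this is the second estimate, with $c$ replaced by $c/2$.
\end{proof}

Two configurations of $N$ atoms satisfy $\|\mu_{\cS}-\mu_{\cS'}\|\le\#(\cS\triangle\cS')/N$. The two ground states therefore differ in at least $cN^{3/4}$ atoms, however they are superposed.

The equality case of Lemma~\ref{lem:key} also gives the uniqueness result of \cite{Sch}, where it was deduced from the uniqueness of the continuum Wulff shape.

\begin{proposition}\label{prop:unique}
If $N=f(K)$ with $K\in\N$, then $H_K\cap\cL$ is the only ground state up to rigid motions.
\end{proposition}

\begin{proof}
Let $\cS\subset\cL$ be a ground state with $q(\cS)=6k+3$. The proof of Theorem~\ref{thm:upper} gives $k\le K$, and Lemma~\ref{lem:key} gives $f(k)\ge f(K)$. So $k=K$ and $\cS\subset z+H_K$. In the proof of that lemma we then have $u=0$, that is, $\lambda_i(z)=K$ for all $i$, and so $z\in\cL$. Since $z+H_K$ contains exactly $N$ lattice sites, $\cS=z+(H_K\cap\cL)$.
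\end{proof}

All particle numbers with a unique ground state were determined by De~Luca and Friesecke \cite{DF17}. Their list contains $3K^2+2K$, which is one less than the number $N$ in Theorem~\ref{thm:lower}. Along our sequence, as along the one in \cite{Sch}, a single additional atom thus turns uniqueness into fluctuations of the largest possible order.

\end{document}
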